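\documentclass{amsart}
\usepackage{amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Faces}{\mathrm{Faces}}
\newcommand{\Trees}{\mathrm{Trees}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{Galetheorem}{Theorem (Gale)}

\title{Double Hurwitz numbers via transportation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generating function for connected double Hurwitz numbers of all genera is a weighted count of the faces of a transportation polytope, and also a sum over its vertices. This replaces Johnson's algorithm by a closed formula, which remains valid on the walls, and extends to every genus a tree formula of Duchi, Poulalhon and Schaeffer. We deduce that each double Hurwitz number is the maximum of the values of all the chamber polynomials, and that the chambers on which Johnson found product formulas are the only ones that have them.

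The method is to express every connected vacuum expectation of the operators $\E_a(z)$ of Okounkov and Pandharipande in terms of a flow polytope. This also gives closed formulas for completed cycles and for weighted Hurwitz numbers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection{Double Hurwitz numbers}

Let $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ be partitions of $d$, with their parts listed in any order. The \emph{double Hurwitz number} $H_g(\mu,\nu)$ is the number of connected genus $g$ covers of $\proj^1$ with profiles $\mu$ and $\nu$ over $0$ and $\infty$, and simple branching over $r=2g-2+m+n$ further given points. As in \cite{GJV, J}, the points over $0$ and $\infty$ are labeled, and a cover is weighted by the reciprocal of its number of automorphisms. We write
\[
H_{\mu,\nu}(z)=\sum_{g\geq 0}H_g(\mu,\nu)\frac{z^r}{r!},\qquad \varsigma(z)=e^{z/2}-e^{-z/2}.
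\]

\subsubsection{}
The main theorem of Johnson's paper \cite{J} concerns generic $\mu$ and $\nu$. It writes $\varsigma(dz)\prod\mu_i\prod\nu_j\cdot H_{\mu,\nu}(z)$ as a sum of products of $m+n-1$ values of $\varsigma$. The sum is indexed by \emph{commutation patterns}. These are defined as the surviving branches of an algorithm, and they change when the parts are reordered.

We give a closed formula for this sum, and prove that it computes $H_{\mu,\nu}(z)$ for all $\mu$ and $\nu$. The formula can be controlled far from the chamber on which it was derived, which leads to inequalities between the polynomials of different chambers. It also lets us settle a question about product formulas left open in \cite{J}.

\subsubsection{}
Section \ref{sec-results} states the results and compares them with earlier work, and Section \ref{sec-technique} describes the method. Section \ref{sec-wedge} recalls what we need about the infinite wedge. The main formula is proved and illustrated in Section \ref{sec-main}, and its consequences are derived in Section \ref{sec-consequences}.

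\subsection{Statement of Results}\label{sec-results}

For a vector $x$ and a set of indices $I$ we put $x_I=\sum_{i\in I}x_i$, and we write $|x|$ for the sum of all the coordinates.

\subsubsection{The resonance arrangement and transportation polytopes}

Let $R_{m,n}$ be the cone of pairs $(x,y)\in\R_{>0}^m\times\R_{>0}^n$ with $|x|=|y|$. The \emph{walls} $x_I=y_J$, for $I\subset[m]$ and $J\subset[n]$ nonempty and proper, cut it into open \emph{chambers}. On each chamber $\cc$, the number $H_g(\mu,\nu)$ is given by a polynomial $P^\cc_g(\mu,\nu)$ \cite{GJV, CJM, J}.

The \emph{transportation polytope} of $(x,y)$ consists of the nonnegative $m\times n$ matrices with row sums $x_i$ and column sums $y_j$. We record a nonempty face by the set $G\subset[m]\times[n]$ of entries that do not vanish identically on it, and regard $G$ as a bipartite graph. For $(x,y)$ in a chamber $\cc$, the set of these graphs depends only on $\cc$, and we call it $\Faces(\cc)$. Explicitly (see Section \ref{sec-flows}),
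\begin{equation}\label{eq-faces}
G\in\Faces(\cc)\iff G\text{ meets every rectangle $I\times J$ with }x_I+y_J>|x|.
\end{equation}
The vertices are the spanning trees in $\Faces(\cc)$; they form a set $\Trees(\cc)$.

\subsubsection{The main theorem}

Order $[m]\times[n]$ lexicographically. Adding an edge $(i,j)$ to a spanning tree $T$ closes a unique cycle. Let $s_T(i,j)$ be $+1$ if the first edge of this cycle is an even number of steps around the cycle from $(i,j)$, and $-1$ otherwise. Put
\[
w_T=\sum_{(i,j)\notin T}s_T(i,j)\,\mu_i\nu_j .
\]

\begin{maintheorem}
Let $\mu,\nu$ be any partitions of $d$, and let $\cc$ be any chamber whose closure contains $(\mu,\nu)$. Then
\begin{align}
H_{\mu,\nu}(z)&=\frac{1}{\prod\mu_i\prod\nu_j}\,\frac{e^{-zd^2/2}}{\varsigma(dz)}\sum_{G\in\Faces(\cc)}\ \prod_{(i,j)\in G}\left(e^{z\mu_i\nu_j}-1\right)\label{eq-mainfaces}\\
&=\frac{1}{\prod\mu_i\prod\nu_j}\,\frac{1}{\varsigma(dz)}\sum_{T\in\Trees(\cc)}\cosh\left(\frac{zw_T}{2}\right)\prod_{(i,j)\in T}\varsigma(z\mu_i\nu_j).\label{eq-maintrees}
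\end{align}
\end{maintheorem}

This is a special case of Theorem \ref{thm-main}, which evaluates an arbitrary connected vacuum expectation of the operators $\E_a(z)$. Another special case, Corollary \ref{cor-completed}, treats completed cycles, that is, the stationary Gromov--Witten theory of $\proj^1$ relative to two points. It also gives the monotone, strictly monotone and other weighted double Hurwitz numbers.

The closest earlier results are as follows. For $m=1$ the theorem is the one part formula of \cite{GJV}. The leading term of (\ref{eq-maintrees}) is
\begin{equation}\label{eq-genus0}
H_0(\mu,\nu)=\frac{(m+n-2)!}{d}\sum_{T\in\Trees(\cc)}\prod_i\mu_i^{\deg_T(i)-1}\prod_j\nu_j^{\deg_T(j)-1}.
\end{equation}
Inside a chamber this is a theorem of Duchi, Poulalhon and Schaeffer \cite{DPS}, who treat the walls by a sum over forests. Their proof is bijective, and they point out that enumerative consequences are harder to extract from their bijection in higher genus.

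Johnson's algorithm has been extended to completed cycles and to connected counts on the walls \cite{SSZ}, to monotone and mixed Hurwitz numbers \cite{HKL}, and to leaky Hurwitz numbers \cite{AKL}. These extensions still proceed by running a commutation algorithm. Explicit formulas in all genera, of a different kind, are given in \cite{BDKS} and \cite{WY}. There the Hurwitz numbers are obtained by extracting coefficients from a sum over graphs or over cyclic orders, whose terms have both signs. In (\ref{eq-maintrees}) the dependence on $\mu$, $\nu$ and $\cc$ is explicit, and every summand has nonnegative Taylor coefficients. We do not claim that it has fewer terms than Johnson's formula.

\subsubsection{Positivity}

Johnson proved that the homogeneous parts of $P^\cc_g$ alternate in sign on $\cc$. In fact they do so on the whole cone.

\begin{corollary}\label{cor-positive}
Write $P^\cc_g=\sum_{k=0}^g(-1)^kP^\cc_{g,k}$, with $P^\cc_{g,k}$ homogeneous of degree $4g-3+m+n-2k$. Then $P^\cc_{g,k}>0$ at every point of $R_{m,n}$.
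\end{corollary}

We also identify $H_{\mu,\nu}(z)$, up to an elementary factor, with the $h$-polynomial of a simple polytope (Corollary \ref{cor-h}).

\subsubsection{Wall crossing and the maximum principle}

The simplest double Hurwitz number with more than one chamber is $H_0(\mu,\nu)=2\max(\mu_1,\mu_2,\nu_1,\nu_2)$, for $m=n=2$ \cite{GJV}. The appearance of a maximum here is a general phenomenon.

\begin{theorem}\label{thm-max}
Let $\mu,\nu$ be any partitions of $d$, let $g\geq0$, and let $\cc$ be any chamber of $R_{m,n}$. Then
\[
0\leq P^\cc_g(\mu,\nu)\leq H_g(\mu,\nu),
\]
with equality on the right if and only if $(\mu,\nu)$ lies in the closure of $\cc$. In particular,
\[
H_g(\mu,\nu)=\max_{\cc}P^\cc_g(\mu,\nu).
\]
\end{theorem}

Formulas for the difference of the polynomials of two adjacent chambers appear in \cite{SSV, CJM, J}, and our Lemma \ref{lem-wall} is a version of the one in \cite{J}. The new point is that we can determine the sign of this difference at every pair of partitions, however far from the two chambers. To our knowledge Theorem \ref{thm-max} is new even in genus zero.

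\subsubsection{Chambers with product formulas}

\begin{definition}[\cite{J}]\label{def-totneg}
Let $\varphi(1),\dots,\varphi(m+n)$ be an ordering of all the parts of $\mu$ and $\nu$, and write $k\nsim\ell$ if $\varphi(k)$ and $\varphi(\ell)$ come from different partitions. A chamber is \emph{$\varphi$-totally negative} if on it
\[
\varphi(k)>\sum_{\ell>k,\ \ell\nsim k}\varphi(\ell)\qquad\text{for all }k\geq2 .
\]
\end{definition}

Johnson showed that these are the chambers where his algorithm returns a single product, and left open whether $H_{\mu,\nu}(z)$ might be a product on other chambers as well. It is not, even if quotients are allowed.

\begin{theorem}\label{thm-product}
For a chamber $\cc$, the following are equivalent.
\begin{enumerate}
\item[(a)] The chamber $\cc$ is $\varphi$-totally negative for some $\varphi$.
\item[(b)] There are a real rational function $C$ and finitely many nonzero real polynomials $Q_\ell$ on $R_{m,n}$, and integers $\epsilon_\ell$, such that
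\[
H_{\mu,\nu}(z)=C(\mu,\nu)\prod_\ell\varsigma\big(zQ_\ell(\mu,\nu)\big)^{\epsilon_\ell}
\]
at all integer points of $\cc$ where the right side is defined.
\end{enumerate}
\end{theorem}

On all other chambers, Johnson's products turn out to be lower bounds (Corollary \ref{cor-lower}).

\subsection{Technique of Proof}\label{sec-technique}

\subsubsection{Solving the recursion}
Like \cite{J}, we start from Okounkov's expression \cite{O} for $H_{\mu,\nu}(z)$ as a vacuum expectation. The commutators of the operators involved give a recursion for such expectations, due to Okounkov and Pandharipande \cite{OP}, and Johnson's algorithm iterates it. We write down a solution instead. It is a sum over the directed graphs that can carry a given flow, and it satisfies the recursion because the possible flows form a convex set.

\subsubsection{Flow polytopes and quivers}
Sums of this kind are familiar in another subject: with nonnegative integer weights, they count stable quiver representations having dimension one at each vertex \cite{Hille, MR}. Several of our steps have models there. Mozgovoy and Reineke \cite{MR} show that invariants defined by a logarithm at a degenerate stability condition can be computed at a nearby generic one, which parallels our treatment of the walls. Lemma \ref{lem-wall} is a case of the primitive wall crossing formula, which goes back to Denef and Moore \cite{DM}. The bipartite quivers with $\mu_i\nu_j$ arrows are related to counts of tropical curves in \cite{RSW, FS}, and a link between such counts and the operators $\E_a(z)$ is observed in \cite{DP}. Our proofs use none of these results. Apart from the facts recalled in Section \ref{sec-wedge} and the existence of the polynomials $P^\cc_g$, we need only Gale's criterion for the existence of a flow.

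\section{The infinite wedge}\label{sec-wedge}

Everything in this section is standard. We follow the conventions of \cite[Section 2]{OP}; an introduction is given in \cite[Section 2]{J}.

\subsection{The operators $\E_a(z)$}

The charge zero part of the infinite wedge has an orthonormal basis $v_\lambda$ indexed by partitions. The empty partition gives the vacuum $|0\rangle$, and $\langle A\rangle$ denotes the coefficient of $|0\rangle$ in $A|0\rangle$. In terms of the normally ordered action of the matrix units $E_{k,l}$, one defines for $a\in\Z$
\[
\E_a(z)=\sum_{k\in\Z+1/2}e^{z(k-a/2)}E_{k-a,k}+\frac{\delta_{a,0}}{\varsigma(z)},
\]
and $\alpha_a=\E_a(0)$ for $a\neq0$. The operator $\E_a(z)$ lowers $|\lambda|$ by $a$, and
\begin{gather}
[\E_a(z),\E_b(w)]=\varsigma(aw-bz)\,\E_{a+b}(z+w),\label{eq-comm}\\
\E_a(z)|0\rangle=0\quad(a>0),\qquad \E_0(z)|0\rangle=\frac{1}{\varsigma(z)}|0\rangle.\label{eq-vac}
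\end{gather}
The expectation $\langle\E_{a_1}(z_1)\cdots\E_{a_N}(z_N)\rangle$ vanishes unless $\sum a_i=0$. It is a Laurent polynomial in the $e^{z_i/2}$ divided by the product of those $\varsigma(z_i)$ with $a_i=0$. In particular, we may specialize $z_i$ freely when $a_i\neq0$.

\subsection{Connected expectations}

The \emph{connected expectation} of a list of operators is
\[
\langle A_1,\dots,A_N\rangle^\circ=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\Big\langle\prod_{i\in B}A_i\Big\rangle .
\]
Here $\pi$ runs over the set partitions of $[N]$, $|\pi|$ is the number of blocks, and the operators in a block keep their order. By M\"obius inversion, $\langle A_1\cdots A_N\rangle$ is the sum over $\pi$ of the products of the connected expectations of the blocks.

\begin{lemma}\label{lem-connected}
Let $N\geq2$.
\begin{enumerate}
\item[(a)] $\langle\dots,A,B,\dots\rangle^\circ-\langle\dots,B,A,\dots\rangle^\circ=\langle\dots,[A,B],\dots\rangle^\circ$.
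\item[(b)] If $A_N|0\rangle=c|0\rangle$ for a scalar $c$, then $\langle A_1,\dots,A_N\rangle^\circ=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the set partitions separating $A$ from $B$ cancel, and the others are the set partitions of the shorter list. In (b), fix a set partition of $[N-1]$ with $k$ blocks. The element $N$ can join one of the blocks or form its own, so the corresponding product appears with coefficient $c\big(k(-1)^{k-1}(k-1)!+(-1)^kk!\big)=0$.
\end{proof}

\subsection{Hurwitz numbers as vacuum expectations}

For all $\mu$ and $\nu$, the series counting possibly disconnected covers equals
\[
\frac{1}{\prod\mu_i\prod\nu_j}\sum_{|\lambda|=d}\chi^\lambda_\mu\chi^\lambda_\nu\prod_{\square\in\lambda}e^{zc(\square)}
=\frac{1}{\prod\mu_i\prod\nu_j}\Big\langle\prod_i\E_{\mu_i}(0)\prod_j\E_{-\nu_j}(z\nu_j)\Big\rangle ,
\]
where $c(\square)$ is the content of a box; see \cite{O} and \cite[Section 2]{J}. The components of a cover determine a set partition of the $m+n$ labeled parts, and the factors $z^r/r!$ account for the ways of sharing out the simple branch points. Therefore
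\begin{equation}\label{eq-Hwedge}
H_{\mu,\nu}(z)=\frac{\big\langle\E_{\mu_1}(0),\dots,\E_{\mu_m}(0),\E_{-\nu_1}(z\nu_1),\dots,\E_{-\nu_n}(z\nu_n)\big\rangle^\circ}{\prod\mu_i\prod\nu_j}.
\end{equation}

\section{The main formula}\label{sec-main}

\subsection{Flows}\label{sec-flows}

Let $\Gamma$ be a directed graph on $[N]$ without directed cycles; multiple arrows are allowed. Let $\theta\in\R^N$ have $|\theta|=0$. A \emph{$\theta$-flow} assigns a nonnegative real number to each arrow, so that the outflow minus the inflow at vertex $i$ is $\theta_i$. The $\theta$-flows form a polytope, the \emph{flow polytope}. A set of arrows $G$ is \emph{$\theta$-feasible} if some $\theta$-flow vanishes outside $G$. We use the following criterion from \cite{Gale}.

\begin{Galetheorem}
The set $G$ is $\theta$-feasible if and only if $\theta_U\leq0$ for every $U\subset[N]$ such that no arrow of $G$ leaves $U$.
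\end{Galetheorem}

Call $\theta$ \emph{generic} if $\theta_S\neq0$ for all nonempty proper $S\subset[N]$. By Gale's theorem, feasibility depends only on the signs of the $\theta_S$.

\begin{lemma}\label{lem-faces}
Let $\theta$ be generic. Then the feasible sets are exactly the supports of $\theta$-flows, and so correspond to the nonempty faces of the flow polytope. The face corresponding to $G$ has dimension $|G|-N+1$. The vertices are the feasible spanning trees, and the polytope is simple.
\end{lemma}

\begin{proof}
Each connected component $S$ of the support of a flow has $\theta_S=0$, so the support is connected and spanning. Given a flow vanishing outside $G$, we may therefore put a small positive amount on the unused arrows of $G$, and compensate along a spanning tree of the support. This gives a flow with support $G$. The incidence matrix of the connected graph $G$ has rank $N-1$, which gives the dimension and the description of the vertices. Every set containing a feasible tree is feasible, so the faces containing a vertex form a Boolean lattice.
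\end{proof}

If $\Gamma$ has one arrow from each element of $[m]$ to each element of $[n]$, and $\theta=(x,-y)$, the flow polytope is the transportation polytope. In this case $\theta$ is generic exactly when $(x,y)$ lies in a chamber, and Gale's condition for $U=I\sqcup J^c$ gives (\ref{eq-faces}).

\subsection{The sum over faces}

\subsubsection{}
Fix a list of pairs $(a_1,z_1),\dots,(a_N,z_N)$, with $a_i\in\Z$. Let $\Gamma_N$ have one arrow $i\to j$ for each $i<j$, and give this arrow the weight
\[
\kappa_{i\to j}=a_iz_j-a_jz_i .
\]

\begin{definition}
For generic $\theta$, put
\[
\Phi_\theta=\sum_{G}\ \prod_{e\in G}\varsigma(\kappa_e)\prod_{e\notin G}e^{-\kappa_e/2},
\]
where $G$ runs over the $\theta$-feasible sets of arrows of $\Gamma_N$.
\end{definition}

Thus $\Phi_\theta$ is a function of the list $L$ of triples $(\theta_i,a_i,z_i)$, and we also denote it by $\Phi(L)$. For $N=1$ it equals $1$. We will often use that the two possible factors for an arrow add up to
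\begin{equation}\label{eq-free}
\varsigma(\kappa)+e^{-\kappa/2}=e^{\kappa/2}.
\end{equation}

\subsubsection{Inductive step}
The function $\Phi$ obeys the same rule as the operators in (\ref{eq-comm}).

\begin{lemma}\label{lem-exchange}
Let $u$ and $v=u+1$ be consecutive entries of $L$. Let $L'$ be the list with these two triples exchanged, and $L''$ the list with the two replaced by their sum. Then
\[
\Phi(L)-\Phi(L')=\varsigma(a_uz_v-a_vz_u)\,\Phi(L'').
\]
\end{lemma}

\begin{proof}
Put $\kappa=a_uz_v-a_vz_u$. Let each vertex keep its name when it is moved. Then the graphs of $L$ and $L'$ have the same weighted arrows, except that $u\to v$, of weight $\kappa$, is replaced by $v\to u$, of weight $-\kappa$.

Let $G$ be a set of common arrows, and let $W(G)$ be the product of the factors of all the common arrows, present or absent. Let $X\subset\R$ be the set of $t$ such that $G$ is feasible after $\theta_u,\theta_v$ are replaced by $\theta_u-t,\theta_v+t$. Then:
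\begin{itemize}
\item $G$ is $\theta$-feasible if and only if $0\in X$;
\item $G\cup\{u\to v\}$ is $\theta$-feasible if and only if $X$ meets $[0,\infty)$;
\item $G\cup\{v\to u\}$ is $\theta$-feasible if and only if $X$ meets $(-\infty,0]$;
\item the image $\overline G$ of $G$ under identifying $u$ with $v$ is feasible for $L''$ if and only if $X$ is nonempty.
\end{itemize}
For the last statement, note that a flow on $\overline G$ can be lifted to $G$ by choosing a preimage of each arrow, and the lift has the right net outflow away from $u$ and $v$.

Let $\chi_0,\chi_+,\chi_-,\overline\chi$ be the indicators of these four conditions. The set $X$ is convex, so if it meets both half lines it contains $0$. Hence $\chi_++\chi_--\chi_0=\overline\chi$, and
\begin{align*}
\Phi(L)-\Phi(L')&=\sum_GW(G)\Big(\chi_0e^{-\kappa/2}+\chi_+\varsigma(\kappa)-\chi_0e^{\kappa/2}-\chi_-\varsigma(-\kappa)\Big)\\
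&=\varsigma(\kappa)\sum_GW(G)\,\overline\chi .
\end{align*}

It remains to collect the $G$ with a given image $\overline G$. Since $u$ and $v$ are consecutive, any other vertex is joined to them by two arrows pointing the same way. Their weights $\kappa_1,\kappa_2$ add up to the weight of the corresponding arrow for $L''$. Omitting both gives the factor $e^{-(\kappa_1+\kappa_2)/2}$. By (\ref{eq-free}), the other three choices together give $\varsigma(\kappa_1+\kappa_2)$. So the last sum is $\Phi(L'')$.
\end{proof}

\subsubsection{The formula}
Suppose now that $|a|=0$. Say that a generic $\theta$ is \emph{compatible} with $a$ if $\theta_S>0$ implies $a_S\geq0$ for all $S\subset[N]$. Every generic $\theta$ close enough to $a$ is compatible with it.

\begin{theorem}\label{thm-main}
Let $a\in\Z^N$ have $|a|=0$, let $\theta$ be generic and compatible with $a$, and put $Z=z_1+\dots+z_N$. Then
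\[
\big\langle\E_{a_1}(z_1),\dots,\E_{a_N}(z_N)\big\rangle^\circ=\frac{\Phi_\theta}{\varsigma(Z)}.
\]
\end{theorem}

\begin{proof}
Let $D(L)$ be the difference of the two sides. For $N=1$ it vanishes by (\ref{eq-vac}). Let $N\geq2$. Exchanging two triples, or adding them, preserves genericity, compatibility and $Z$. By Lemma \ref{lem-connected}(a), Equation (\ref{eq-comm}) and Lemma \ref{lem-exchange},
\[
D(L)-D(L')=\varsigma(a_uz_v-a_vz_u)\,D(L''),
\]
and this is zero by induction on $N$. So $D(L)$ does not depend on the order of the list.

Some $\theta_i$ is positive, and we may therefore assume that $\theta_N>0$. No arrow leaves the vertex $N$, so no set is feasible and $\Phi_\theta=0$. Compatibility gives $a_N\geq0$, so the connected expectation vanishes by (\ref{eq-vac}) and Lemma \ref{lem-connected}(b).
\end{proof}

\subsection{The sum over vertices}

We group the faces according to the vertex where a generic linear function is smallest, as one does to compute the $h$-vector of a simple polytope.

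Number the arrows of $\Gamma_N$. For a spanning tree $T$ and an arrow $e\notin T$, let $\gamma_e$ be the circulation around the cycle of $T\cup\{e\}$ with value $1$ on $e$. Its values on the cycle are $\pm1$. Let $s_T(e)$ be its value on the lowest numbered arrow of the cycle.

\begin{lemma}\label{lem-trees}
For generic $\theta$,
\[
\Phi_\theta=\sum_{T}\cosh\Big(\frac12\sum_{e\notin T}s_T(e)\kappa_e\Big)\prod_{e\in T}\varsigma(\kappa_e),
\]
where $T$ runs over the $\theta$-feasible spanning trees.
\end{lemma}

\begin{proof}
Give the $k$th arrow cost $2^{-k}$ per unit of flow. The cost of $\gamma_e$ is then nonzero, with sign $s_T(e)$. A feasible tree $T$ carries a unique $\theta$-flow $f^T$, which is positive on $T$. Any $\theta$-flow $f$ satisfies
\[
f=f^T+\sum_{e\notin T}f_e\gamma_e .
\]
Let $G\supset T$. If $s_T(e)=1$ for all $e\in G\setminus T$, it follows that $f^T$ is the unique cheapest flow on $G$. If $s_T(e)=-1$ for some $e\in G\setminus T$, then $f^T+\varepsilon\gamma_e$ is a cheaper flow on $G$ for small $\varepsilon>0$.

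On every face the minimum cost is attained at a vertex. The feasible sets are therefore partitioned into the intervals
\[
T\subset G\subset T\cup\{e\notin T:s_T(e)=1\}.
\]
By (\ref{eq-free}), such an interval contributes $\prod_{e\in T}\varsigma(\kappa_e)\prod_{e\notin T}e^{s_T(e)\kappa_e/2}$ to $\Phi_\theta$. Using the most expensive flow in place of the cheapest gives a second formula for $\Phi_\theta$, with every $s_T(e)$ negated. The lemma is the average of the two.
\end{proof}

\subsection{Hurwitz numbers}

\subsubsection{Proof of the Main Theorem}\label{sec-specialize}
In view of (\ref{eq-Hwedge}), we apply Theorem \ref{thm-main} to the list
\begin{equation}\label{eq-list}
(\mu_1,0),\dots,(\mu_m,0),(-\nu_1,z\nu_1),\dots,(-\nu_n,z\nu_n),
\end{equation}
for which $Z=dz$. Take $\theta=(x,-y)$ with $(x,y)\in\cc$. This is generic, and it is compatible with $a=(\mu,-\nu)$ exactly when $(\mu,\nu)$ lies in the closure of $\cc$.

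The arrow from the $i$th part of $\mu$ to the $j$th part of $\nu$ has weight $z\mu_i\nu_j$. An arrow between two parts of the same partition has weight zero, so its factor is $0$ if it is present and $1$ if it is absent. Hence $\Phi_\theta$ is a sum over $\Faces(\cc)$. Since $\varsigma(\kappa)=e^{-\kappa/2}(e^\kappa-1)$ and the weights add up to $zd^2$, we obtain (\ref{eq-mainfaces}). On a bipartite cycle the values of $\gamma_e$ alternate in sign, so Lemma \ref{lem-trees} gives (\ref{eq-maintrees}). \qed

\subsubsection{Completed cycles and weighted Hurwitz numbers}
For $s\geq1$, put
\[
F_{\mu,\nu}(z_1,\dots,z_s)=\frac{\big\langle\alpha_{\mu_1},\dots,\alpha_{\mu_m},\E_0(z_1),\dots,\E_0(z_s),\alpha_{-\nu_1},\dots,\alpha_{-\nu_n}\big\rangle^\circ}{\prod\mu_i\prod\nu_j}.
\]
The coefficients of this series are the connected stationary invariants of $\proj^1$ relative to $0$ and $\infty$. Up to normalization, these are the double Hurwitz numbers with arbitrary completed cycles \cite{OP, SSZ}. Discarding the arrows of weight zero in Theorem \ref{thm-main}, as above, gives the following.

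\begin{corollary}\label{cor-completed}
Let $\Gamma$ have vertices $[m]\sqcup[s]\sqcup[n]$, with arrows $i\to k$ of weight $\mu_iz_k$ and $k\to j$ of weight $\nu_jz_k$, for all $i\in[m]$, $k\in[s]$, $j\in[n]$. Let $\theta$ be generic and compatible with $(\mu,0,-\nu)$, and put $Z=z_1+\dots+z_s$. Then
\[
F_{\mu,\nu}(z_1,\dots,z_s)=\frac{1}{\prod\mu_i\prod\nu_j}\,\frac{e^{-dZ}}{\varsigma(Z)}\sum_G\prod_{e\in G}\left(e^{\kappa_e}-1\right),
\]
where $G$ runs over the nonempty faces of the polytope of $\theta$-flows on $\Gamma$.
\end{corollary}

Weighted double Hurwitz numbers \cite{GH} are defined by replacing the factor $e^{zc(\square)}$ in the character sum by $\exp\big(\sum_{p\geq1}t_p\,c(\square)^p/p!\big)$. The monotone and strictly monotone numbers correspond to the factors $(1-uc(\square))^{-1}$ and $1+uc(\square)$. These all reduce to Corollary \ref{cor-completed}. Indeed, the operator $(\E_0(z)-1/\varsigma(z))/\varsigma(z)$ acts on $v_\lambda$ by $\sum_{\square\in\lambda}e^{zc(\square)}$, and in particular kills the vacuum. By Lemma \ref{lem-connected}, adding a scalar to one entry does not change a connected expectation of two or more operators. So the derivative $\partial_{t_{p_1}}\cdots\partial_{t_{p_s}}$ of the connected weighted series at $t=0$ is the coefficient of $\prod z_k^{p_k}$ in $F_{\mu,\nu}/\prod\varsigma(z_k)$.

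\subsection{Examples}

\begin{example}
If $m=1$, the transportation polytope is a point, and (\ref{eq-maintrees}) is the formula of \cite{GJV}:
\[
H_{(d),\nu}(z)=\frac{\prod_j\varsigma(zd\nu_j)}{d\prod\nu_j\cdot\varsigma(dz)}.
\]
If $m=n=2$ and $\mu_1$ is the largest part, the polytope is a segment. Its faces contain $(1,1)$, $(1,2)$, and at least one of $(2,1)$ and $(2,2)$. Summing the three terms gives the formula of \cite{J}:
\[
H_{\mu,\nu}(z)=\frac{\varsigma(z\mu_1\nu_1)\varsigma(z\mu_1\nu_2)\varsigma(z\mu_2d)}{\mu_1\mu_2\nu_1\nu_2\,\varsigma(dz)}.
\]
\end{example}

\begin{example}\label{ex-hexagon}
Let $m=2$ and $n=3$, and let $\cc$ be the chamber where every $\nu_j$ is smaller than every $\mu_i$. A set $G$ is a face when it omits at most one entry from each row and each column, and the polytope is a hexagon. Equation (\ref{eq-genus0}) gives $P^\cc_0=12\mu_1\mu_2$.

At $\mu=(3,3)$, $\nu=(2,2,2)$, put $q=e^{6z}$. The six vertices, six edges and one polygon contribute $6(q-1)^4+6(q-1)^5+(q-1)^6$, and so
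\[
H_{\mu,\nu}(z)=\frac{\varsigma(6z)^3(q+4+q^{-1})}{72}=\frac{\sinh15z+\sinh9z-8\sinh3z}{36}.
\]
This agrees with the sum over the characters of $S_6$.

The point $\mu=(2,1)$, $\nu=(1,1,1)$ lies on the boundary of $\cc$. There (\ref{eq-mainfaces}) gives $\sinh 3z-3\sinh z$, which is the count of connected covers; the count of all covers is $\sinh3z$.
\end{example}

\section{Consequences}\label{sec-consequences}

The right sides of (\ref{eq-mainfaces}) and (\ref{eq-maintrees}) make sense, and agree, for every chamber $\cc$ and every $(\mu,\nu)\in R_{m,n}$, because Lemma \ref{lem-trees} holds for arbitrary weights. Call this series $S^\cc_{\mu,\nu}(z)$. Its coefficients are rational functions of $(\mu,\nu)$. The integer points of $\cc$ are Zariski dense in the hyperplane $|\mu|=|\nu|$, so
\[
S^\cc_{\mu,\nu}(z)=\sum_{g\geq0}P^\cc_g(\mu,\nu)\frac{z^r}{r!}\qquad\text{on all of }R_{m,n}.
\]

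\subsection{Positivity}

\subsubsection{Proof of Corollary \ref{cor-positive}}
Let $\Phi(z)$ be the sum over trees in (\ref{eq-maintrees}). There is at least one tree, and each contributes a hyperbolic cosine times $m+n-1$ factors $\varsigma(z\mu_i\nu_j)$. Hence
\[
\frac{\Phi(z)}{dz\prod\mu_i\prod\nu_j}=\sum_{h\geq0}U_h\,z^{2h-2+m+n},
\]
where $U_h$ is homogeneous of degree $4h-3+m+n$ and positive on $R_{m,n}$. We also have $t/\varsigma(t)=\sum_k(-1)^kb_kt^{2k}$, where the $b_k$ are the Taylor coefficients of $(t/2)/\sin(t/2)$ and are positive. Therefore $P^\cc_{g,k}=r!\,b_kd^{2k}U_{g-k}>0$. \qed

\subsubsection{The $h$-polynomial}
The weights in (\ref{eq-mainfaces}) can be absorbed into the polytope. Divide the rows of a $d\times d$ matrix into groups of sizes $\mu_i$, and the columns into groups of sizes $\nu_j$. Choose $(x,y)$ in a chamber whose closure contains $(\mu,\nu)$. Let $\Pi$ be the polytope of nonnegative $d\times d$ matrices in which the $i$th group of rows has total $x_i$ and the $j$th group of columns has total $y_j$. By Lemma \ref{lem-faces}, it is simple of dimension $d^2-m-n+1$. Its $h$-polynomial is $h_\Pi(q)=\sum_F(q-1)^{\dim F}$, summed over the nonempty faces.

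\begin{corollary}\label{cor-h}
\[
H_{\mu,\nu}(z)=\frac{\varsigma(z)^{m+n-1}}{\prod\mu_i\prod\nu_j\cdot\varsigma(dz)}\,e^{-z\dim\Pi/2}\,h_\Pi(e^z).
\]
\end{corollary}

\begin{proof}
The polytope $\Pi$ is the flow polytope of the graph with $\mu_i\nu_j$ arrows from $i$ to $j$. A feasible set consists of some $G\in\Faces(\cc)$ together with a nonempty set of arrows over each $(i,j)\in G$. By Lemma \ref{lem-faces},
\[
(q-1)^{m+n-1}h_\Pi(q)=\sum_{G\in\Faces(\cc)}\prod_{(i,j)\in G}(q^{\mu_i\nu_j}-1).
\]
Now substitute $q=e^z$ and use (\ref{eq-mainfaces}).
\end{proof}

For $\mu=\nu=(1^d)$, this says that the simple Hurwitz numbers of degree $d$, in all genera, carry the same information as the face numbers of a generic small perturbation of the polytope of doubly stochastic matrices.

\subsection{Wall Crossing}

\subsubsection{Crossing one wall}
We return briefly to a general list $(a_i,z_i)$ with $|a|=0$. We keep the list fixed and move $\theta$, which need no longer be compatible with $a$.

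Let $S\subset[N]$ be nonempty and proper. Suppose that $|\eta|=\eta_S=0$, and that $\eta_U\neq0$ for every nonempty proper $U$ other than $S$ and $S^c$. The restrictions $\eta|S$ and $\eta|S^c$ are then generic, and we write $\Phi_{\eta|S}$ and $\Phi_{\eta|S^c}$ for the functions attached to the two sublists. Let $\theta^+$ and $\theta^-$ be generic points near $\eta$ with $\theta^-_S<0<\theta^+_S$.

\begin{lemma}\label{lem-wall}
\[
\Phi_{\theta^+}-\Phi_{\theta^-}=\varsigma(a_SZ)\,\Phi_{\eta|S}\,\Phi_{\eta|S^c}.
\]
\end{lemma}

\begin{proof}
For a set of arrows $G$, let $\chi^+,\chi^-,\chi$ indicate feasibility for $\theta^+,\theta^-,\eta$. Let $\epsilon_{\mathrm{out}}$ indicate that no arrow of $G$ leaves $S$, and $\epsilon_{\mathrm{in}}$ that none enters $S$. Gale's conditions for the three vectors differ only at $U=S$ and $U=S^c$. Hence $\chi^+=\chi(1-\epsilon_{\mathrm{out}})$ and $\chi^-=\chi(1-\epsilon_{\mathrm{in}})$, and
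\[
\chi^+-\chi^-=\chi\,(\epsilon_{\mathrm{in}}-\epsilon_{\mathrm{out}}).
\]
If the last factor is nonzero, all the arrows of $G$ between $S$ and $S^c$ point the same way. Since $\eta_S=0$, an $\eta$-flow on $G$ vanishes on them. So we may replace $\chi$ by the condition that $G$ restricts to feasible sets on $S$ and on $S^c$.

The sum over $G$ now factors. The arrows inside $S$ and inside $S^c$ give $\Phi_{\eta|S}\Phi_{\eta|S^c}$. Let $\kappa_{\mathrm{out}}$ and $\kappa_{\mathrm{in}}$ be the total weights of the arrows of $\Gamma_N$ leaving and entering $S$. By (\ref{eq-free}), these arrows give
\[
e^{(\kappa_{\mathrm{out}}-\kappa_{\mathrm{in}})/2}-e^{(\kappa_{\mathrm{in}}-\kappa_{\mathrm{out}})/2}=\varsigma(\kappa_{\mathrm{out}}-\kappa_{\mathrm{in}}).
\]
Finally, $\kappa_{\mathrm{out}}-\kappa_{\mathrm{in}}=a_Sz_{S^c}-a_{S^c}z_S=a_SZ$.
\end{proof}

\subsubsection{The inequalities}
We now prove Theorem \ref{thm-max}. Fix partitions $\mu,\nu$ and use the list (\ref{eq-list}), so that $a=(\mu,-\nu)$ and $Z=dz$. Let $\theta=(x,-y)$ with $(x,y)\in\cc$. Let $\theta^*=(x^*,-y^*)$, with $(x^*,y^*)$ in a chamber whose closure contains $(\mu,\nu)$. After division by $\varsigma(dz)\prod\mu_i\prod\nu_j$, the series
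\[
\Phi_{-\theta^*},\qquad\Phi_\theta,\qquad\Phi_{\theta^*}
\]
become $0$, $S^\cc_{\mu,\nu}(z)$ and $H_{\mu,\nu}(z)$. The first vanishes because $-\theta^*_N>0$ and no arrow leaves the last vertex.

Travel in a straight line from $-\theta^*$ to $\theta$, and then in a straight line to $\theta^*$. By moving $\theta^*$ off finitely many hyperplanes, we can arrange that the path meets the hyperplanes $\{\eta:\eta_S=0\}$ one at a time. At a crossing point $\eta$, choose between $S$ and $S^c$ so that the sum of the coordinates in $S$ is increasing. On either segment this forces $\theta^*_S>0$. By compatibility, $\delta=a_S$ is a nonnegative integer.

By Lemma \ref{lem-wall}, the crossing increases $\Phi/\varsigma(dz)$ by
\begin{equation}\label{eq-jump}
\frac{\varsigma(\delta dz)}{\varsigma(dz)}\,\Phi_{\eta|S}\,\Phi_{\eta|S^c}.
\end{equation}
The first factor equals $\sum_{k=0}^{\delta-1}\cosh\big((\delta-1-2k)dz/2\big)$, so its Taylor coefficients are nonnegative. The same holds for the other two factors by Lemma \ref{lem-trees}, since every weight is a nonnegative multiple of $z$. Thus every coefficient of $\Phi/\varsigma(dz)$ increases weakly along the path. This proves $0\leq P^\cc_g(\mu,\nu)\leq H_g(\mu,\nu)$.

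\subsubsection{The case of equality}
If $(\mu,\nu)$ lies in the closure of $\cc$, equality holds by the Main Theorem. If it does not, there is a set $S$ with $\theta_S<0<a_S$. Then $\theta^*_S>0$, so the second segment has a crossing for this $S$, with $\delta\geq1$.

At this crossing, $\eta$ is positive at the parts of $\mu$ and negative at the parts of $\nu$. Since $\eta_S=0$, each of $S$ and $S^c$ contains parts of both partitions, and has a nonempty transportation polytope. By Lemma \ref{lem-trees}, one vertex of this polytope already makes the coefficient of $z^{|S|-1+2h}$ in $\Phi_{\eta|S}$ positive for every $h\geq0$, and likewise for $S^c$. So the coefficient of $z^{m+n-2+2g}$ in (\ref{eq-jump}) is positive for every $g$, and $P^\cc_g(\mu,\nu)<H_g(\mu,\nu)$. This completes the proof of Theorem \ref{thm-max}. \qed

\begin{remark}
The argument uses that all the weights are multiples of one variable. In the setting of Corollary \ref{cor-completed}, the hyperbolic cosines of Lemma \ref{lem-trees} can have negative coefficients, and we make no claim of a maximum principle there.
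\end{remark}

\subsection{Special Chambers}

We finish by proving Theorem \ref{thm-product}. Fix $(x,y)\in\cc$, and call a rectangle $I\times J$ \emph{heavy} if $x_I+y_J>|x|$. Heavy rectangles are nonempty. Take a variable $t_e$ for each $e\in[m]\times[n]$, write $t^A=\prod_{e\in A}t_e$, and put
\[
K(t)=\sum_{G\in\Faces(\cc)}\ \prod_{e\in G}(1-t_e)\prod_{e\notin G}t_e .
\]
Equation (\ref{eq-mainfaces}) then reads
\begin{equation}\label{eq-K}
S^\cc_{\mu,\nu}(z)=\frac{e^{zd^2/2}}{\prod\mu_i\prod\nu_j\cdot\varsigma(dz)}\,K(t),\qquad t_{(i,j)}=e^{-z\mu_i\nu_j}.
\end{equation}

The polynomial $K$ has degree at most one in each variable. By (\ref{eq-faces}), its value at the indicator vector of a set $A$ is $0$ if $A$ contains a heavy rectangle, and $1$ otherwise. By M\"obius inversion, $K$ has constant term $1$, and its nonconstant monomials that are minimal under divisibility are exactly the $t^A$ with $A$ a minimal heavy rectangle.

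\subsubsection{The product formula}
The implication from (a) to (b) is Johnson's, and we adapt his argument to our notation. For $k\geq2$, let $A_k$ be the set of edges joining $\varphi(k)$ to an earlier part of the other partition. The $A_k$ are disjoint rectangles covering $[m]\times[n]$, and Definition \ref{def-totneg} says that they are heavy.

We claim that every heavy rectangle $I\times J$ contains some $A_k$. Heaviness means $x_I>y_{J^c}$, or equivalently $y_J>x_{I^c}$. By symmetry we may assume that $\varphi(1)$ is not among the parts indexed by $I\sqcup J^c$. Let $\varphi(k)$ be the earliest of these parts. It is not indexed by $J^c$, since its inequality would then give $y_{J^c}>x_I$. So it is indexed by $I$, and all earlier parts of $\nu$ are indexed by $J$. Hence $A_k\subset I\times J$.

Comparing values at indicator vectors, we get $K=\prod_{k\geq2}(1-t^{A_k})$, and so
\begin{equation}\label{eq-product}
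S^\cc_{\mu,\nu}(z)=\frac{1}{\prod\mu_i\prod\nu_j\cdot\varsigma(dz)}\prod_{k=2}^{m+n}\varsigma\Big(z\,\varphi(k)\sum_{\ell<k,\ \ell\nsim k}\varphi(\ell)\Big).
\end{equation}

\subsubsection{A product formula makes the minimal heavy rectangles disjoint}
Assume (b). By Zariski density, the same product equals $S^\cc_{\mu,\nu}(z)$ at every point of $R_{m,n}$ where $C$ and the $Q_\ell$ are defined and nonzero. The functions $\mu_i\nu_j$ are linearly independent on $R_{m,n}$, because any pair of positive vectors can be brought into $R_{m,n}$ by rescaling one of them. So we may fix such a point at which the $mn$ numbers $\mu_i\nu_j$ are linearly independent over $\Q$.

At this point, (\ref{eq-K}) gives an identity
\[
K\big(e^{-z\mu_i\nu_j}\big)=C'e^{\beta z}\prod_{\rho}\big(1-e^{-\rho z}\big)^{n_\rho}\qquad(z>0),
\]
with finitely many real $\rho>0$ and integers $n_\rho$. Letting $z\to\infty$ shows that $\beta=0$ and $C'=1$. After clearing denominators this is an identity between finite sums of exponentials. It therefore holds in the ring of formal series $\sum_{\rho\geq0}c_\rho e^{-\rho z}$ having finitely many exponents below any bound. In this ring, a product $\prod_\rho(1-e^{-\rho z})^{n_\rho}$, finite or infinite, determines its exponents: two different products differ at the smallest $\rho$ where their exponents do.

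On the other hand, like any integer power series with constant term $1$, the polynomial $K$ has a formal expansion $\prod_\gamma(1-t^\gamma)^{n_\gamma}$ over the nonzero $\gamma\in\Z_{\geq0}^{mn}$, constructed degree by degree. The map $\gamma\mapsto\sum\gamma_{ij}\mu_i\nu_j$ is injective, so comparison with the identity above shows that only finitely many $n_\gamma$ are nonzero. Hence $K$ divides a finite product of binomials $1-t^\gamma$.

Over $\C$, such a binomial is a product of factors $1-\zeta t^{\gamma_0}$, with $\zeta$ a root of unity and $\gamma_0$ primitive. These factors are irreducible: no variable divides them, and a monomial change of coordinates in the Laurent polynomial ring turns $t^{\gamma_0}$ into a variable. So $K$ is a product of such factors. As $K$ has degree at most one in each variable, the monomials in these factors have the form $t^A$ for pairwise disjoint sets $A$. They are then the minimal nonconstant monomials of $K$. We conclude that the minimal heavy rectangles are pairwise disjoint.

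\subsubsection{Disjointness makes the chamber totally negative}
For $m=n=1$ there is nothing to prove. Otherwise choose $(x,y)\in\cc$ with distinct coordinates, and let $\varphi$ list them in decreasing order. Consider a coordinate other than the largest; by symmetry we may take it to be $x_i$. With $J^-=\{j:y_j<x_i\}$, we must show that $y_{J^-}<x_i$.

Call $B\subset[n]$ \emph{small} if $y_B<x_i$. The rectangle $\{i\}\times B^c$ is heavy exactly when $B$ is small, and is a minimal heavy rectangle exactly when $B$ is a maximal small set. Every small set lies in $J^-$, and every one element subset of $J^-$ is small. So if $J^-$ is not small, there are two distinct maximal small sets $B_1$ and $B_2$. Their rectangles are disjoint, which means that $B_1\cup B_2=[n]$. Then $x_i$ exceeds every $y_j$. Moreover $|x|=|y|\leq y_{B_1}+y_{B_2}<2x_i$, so $x_i$ exceeds every other coordinate of $x$. This contradicts the choice of $x_i$.

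Thus the inequalities of Definition \ref{def-totneg} hold at $(x,y)$, and hence on all of $\cc$. This completes the proof of Theorem \ref{thm-product}. \qed

\begin{remark}
Theorem \ref{thm-product} cannot be detected in genus zero. On the chamber of Example \ref{ex-hexagon}, the polynomial $P^\cc_0=12\mu_1\mu_2$ is a product of linear forms. But the minimal heavy rectangles $\{1\}\times\{1,2\}$ and $\{1\}\times\{1,3\}$ overlap, so the full series has no product formula.
\end{remark}

\subsubsection{Lower bounds}
Every ordering $\varphi$ with $1\nsim2$ has a $\varphi$-totally negative chamber: let $\varphi(2),\varphi(3),\dots$ decrease rapidly, and determine $\varphi(1)$ from $|x|=|y|$. Applying Theorem \ref{thm-max} to this chamber gives the following.

\begin{corollary}\label{cor-lower}
Let $\mu,\nu$ be any partitions of $d$, and let $\varphi$ be any ordering of their parts with $1\nsim2$. Then each coefficient of $H_{\mu,\nu}(z)$ is at least the corresponding coefficient of the right side of (\ref{eq-product}). In each genus, equality holds exactly on the closure of the $\varphi$-totally negative chamber.
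\end{corollary}

For instance, the ordering $\mu_1,\nu_1,\dots,\nu_n,\mu_2,\dots,\mu_m$ gives, for all $\mu$ and $\nu$,
\[
H_0(\mu,\nu)\geq(m+n-2)!\,\mu_1^{n-1}d^{m-2}.
\]

\end{document}
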